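\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\GG{{\mathbf G}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\barql{\bar\QQ_{\ell}}
\def\eps{\varepsilon}
\def\Or{{\rm O}}
\def\Sp{{\rm Sp}}
\def\discr{\operatorname{discr}}

\begin{document}

\title[Character sums associated to reflection groups]
{Character sums associated to reflection groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
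Denef and Loeser proved a finite field analogue of the Macdonald--Mehta
integral for orthogonal reflection groups of order prime to the characteristic.
We prove it for every group generated by orthogonal reflections over every
finite field, with one character for each conjugacy class of reflections.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

We fix a finite field $\FF$, of any characteristic $p$, and a nontrivial
additive character of $\FF_p$. Its composite with the trace, on $\FF$ or on a
finite extension, is written $\psi$. Multiplicative characters are extended by
zero, and $g(\chi)=-\sum_{x\ne0}\chi(x)\psi(x)$. Thus $g(1)=1$ and
$g(\chi^p)=g(\chi)$.

The model for our result is the integral conjectured by Macdonald \cite{M} and
evaluated by Opdam \cite{O1,O2} (see also \cite{Et}). For a finite real
reflection group with degrees $d_i$ and invariant positive form $q$, it can be
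written
\begin{equation}\label{mm}
\int_{\RR^n}\prod_s q(x-sx)^z\,e^{-q(x)}dx
=\Bigl(\int_{\RR^n}e^{-q(x)}dx\Bigr)\prod_{i=1}^n\frac{\Gamma(1+d_iz)}{\Gamma(1+z)},
\end{equation}
where $s$ runs over the reflections.

Now let $V$ be an $\FF$-vector space of dimension $n$, with a quadratic form $q$
whose polar form $b(x,y)=q(x+y)-q(x)-q(y)$ is nondegenerate. A \emph{reflection}
is an isometry $s_\alpha(x)=x-b(x,\alpha)\alpha/q(\alpha)$, where
$q(\alpha)\neq0$. Let $G\subset\Or(V)$ be generated by reflections. For $p\ne2$
this is a Coxeter arrangement over $\FF$ in the sense of Denef and Loeser
\cite{DL}. In that case identify $V$ with its dual by $b/2$, choose equations
$\ell_i$ of the reflection hyperplanes, and put $\Delta=\prod\ell_i^2$,
$\kappa=\prod(q(\ell_i)/4)$ and $U=\{\Delta\ne0\}$. Denef and Loeser study
$S_G(\chi)=\sum_{x\in(U/G)(\FF)}\chi(\Delta(x))\psi(q(x))$. They show that,
\emph{if $p$ does not divide $|G|$}, then
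\begin{equation}\label{dl}
S_G(\chi)=(-1)^n\phi(\discr q)\,g(\phi)^n\,(\phi\chi)(\kappa)
\prod_{i=1}^n\frac{g((\phi\chi)^{d_i})}{g(\phi\chi)} .
\end{equation}
Here $\phi$ is the quadratic character and the $d_i$ are the degrees of the
basic invariants. (Our choice of $\psi$ is no restriction, since $q$ can be
rescaled.)

When $p$ divides $|G|$, the invariants need not form a polynomial ring
\cite{KM}, the group need not lift to characteristic zero, and $q$ may
degenerate on intersections of reflection hyperplanes. So both the statement
and the proof of \eqref{dl} break down. We show that the identity nevertheless
survives, if the degrees are defined through eigenspaces as in Springer's theory
\cite{Sp}.

To include $p=2$ and several characters, we rewrite the sum. Let $\eps$ be the
sign character of $\Or(V)$: the determinant if $p\ne2$, the Dickson invariant if
$p=2$. Let $F$ be the Frobenius relative to $\FF$, and for $w\in\Or(V)$ let
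$V_w=\{x\in V\otimes\bar\FF\mid Fx=wx\}$. For a reflection $s=s_\alpha$ and a
conjugacy class $c$ of reflections in $G$, put
$$\delta_s(x)=q(x-sx)=b(x,\alpha)^2/q(\alpha),\qquad D_c=\prod_{s\in c}\delta_s .$$
For a family $\eta=(\eta_c)$ of characters of $\FF^\times$, set
$$
\Sigma_G(\eta)=\frac1{|G|}\sum_{w\in G}\eps(w)\sum_{x\in V_w}\psi(q(x))\prod_c\eta_c(D_c(x)),
\qquad \gamma(q)=\sum_{x\in V}\psi(q(x)).
$$

\begin{MT}
Let $\FF$ be any finite field and $G$ any subgroup of $\Or(V)$ generated by
reflections.
\begin{enumerate}
\item There are positive integers $d_1,\dots,d_n$ prime to $p$, unique up to
order, such that for every $\zeta\in\bar\FF^\times$,
$$\#\{i\mid\zeta^{d_i}=1\}=\max_{w\in G}\,\dim\ker(w-\zeta).$$
We call them the \emph{tame degrees} of $G$.
\item If all the $\eta_c$ are equal to one character $\lambda$, then
$$\Sigma_G(\eta)=\gamma(q)\prod_{i=1}^n\frac{g(\lambda^{d_i})}{g(\lambda)} .$$
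In particular \eqref{dl}, with the tame degrees, holds for every odd $p$ and
every $\chi$.
\item For arbitrary characters $\eta_c$,
$$\Sigma_G(\eta)=\gamma(q)\prod_j\Pi_{G_j}(\eta),$$
where the $G_j$ are the irreducible components of $G$ defined in
{\rm\S\ref{comp}}, and the $\Pi_{G_j}$ are the products of ratios of Gauss sums
listed in {\rm\S\ref{prod}}.
\end{enumerate}
\end{MT}

If $G$ is the reduction of a finite Coxeter group, its tame degrees are the
prime-to-$p$ parts of the usual degrees. This is the case when $p\nmid|G|$, by
\cite[1.5, 1.6]{DL}, so the theorem of Denef and Loeser is included. A quite
different example is $\Or_{2m+1}(\FF_r)$ with $r$ odd, whose tame degrees are
$2,\,r\pm1,\dots,r^m\pm1$.

For the symmetric group, \eqref{dl} is due to Evans \cite{Ev} for all odd $p$.
His evaluation of Selberg sums and their limiting cases, which builds on work of
Anderson \cite{A}, also bears on the types $B_n$ and $D_n$. See \cite{LyS} for
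recent work on Selberg sums. We know of no earlier evaluation for $E_6$, $E_7$,
$E_8$, $F_4$, $H_3$, $H_4$ at primes dividing the order, for $F_4$ with two
characters, or for the families of finite orthogonal and symplectic groups.

The central step is that $\Sigma_G(\eta)$ is always the trace of Frobenius on a
cohomology group of dimension one. For $\eta=1$ this is easy, because the
reflection hyperplanes contribute nothing to the $\eps$-isotypic part. A theorem
of H.~Kato \cite{Ka} on nearby cycles then carries the good behaviour at
infinity from $\eta=1$ to all $\eta$. This step is uniform in $G$. The
computation of the eigenvalue is not: it uses the classification of irreducible
reflection groups and, for reductions of Coxeter groups, the integral \eqref{mm}
with its two-parameter versions. That periods can be used in this way is
suggested in \cite[4.5]{DL}. We work with Mellin transforms in the manner of
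\cite{LS} and \cite{GL}.

\medskip
Section 1 contains the group theory. Section 2 proves the rank one property and
reduces the evaluation to generic characters. Section 3 treats reductions of
Coxeter groups, and Section 4 the finite classical groups. The proof is
completed in Section 5.

\section{Reflection groups over $\FF$ and their tame degrees}

\subsection{}\label{comp}
Call $\alpha$ a \emph{root} if $s_\alpha\in G$. Let $R$ be the span of the
roots, so that $R^\perp=V^G$. Put $Z=R\cap R^\perp$ and $\bar R=R/Z$. The form
$b$ is nondegenerate on $\bar R$. A root can lie in $Z$ only if $p=2$. Join two
roots outside $Z$ when they are not orthogonal. The connected components of this
graph span mutually orthogonal subspaces $V_j$ of $\bar R$, so
$\bar R=\bigoplus V_j$.

The image $\bar G$ of $G$ in ${\rm GL}(\bar R)$ is a product $\prod G_j$, where
$G_j\subset{\rm GL}(V_j)$ is generated by orthogonal reflections if $p\neq2$ and
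by symplectic transvections if $p=2$. We call the $G_j$ the \emph{components} of
$G$. They are absolutely irreducible: a nonzero submodule of
$V_j\otimes\bar\FF$ contains every root to which it is not orthogonal, hence all
roots of the component. The kernel of $G\to\bar G$ is a $p$-group, since $G$
acts trivially on $Z$ and on $V/R$.

\begin{lem}\label{fibres}
Let $\beta$ be a root of the $j$-th component. The reflections of $G$ with the
same image in $\bar G$ as $s_\beta$ are conjugate in $G$. Their number is a
power $m_j$ of $p$ which depends only on $j$.
\end{lem}

\begin{proof}
These reflections are parametrized by
$M_\beta=\{z\in Z\mid q(z)=0,\ s_{\beta+z}\in G\}$. Let $\alpha$ be a root with
$a=b(\alpha,\beta)/q(\alpha)\neq0$. For $z\in M_\alpha$ and $z'\in M_\beta$, the
element $s_\alpha s_{\alpha+z}$ sends $\beta+z'$ to $\beta+z'-az$. Hence
$M_\beta-aM_\alpha\subset M_\beta$. By symmetry $|M_\alpha|=|M_\beta|$, so
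$M_\beta=-aM_\alpha$. It follows that $M_\beta$ is an additive group, and that
every $s_{\beta+z'}$ is conjugate to $s_\beta$.
\end{proof}

\subsection{}\label{class}
Let $k$ be a finite field of characteristic $p$ with $r$ elements, and $E$ a
nondegenerate quadratic space over $k$. If $\dim E$ is even, its \emph{type}
$e(E)$ is $1$ if $E$ is split and $-1$ if not. For $p\ne2$, let $\phi_k$ be the
quadratic character of $k$. Then
$e(E)=\phi_k((-1)^{\lfloor\dim E/2\rfloor}\discr E)$, and we take this as the
definition in odd dimension. Still for $p\neq2$, the reflection $s_\alpha$ is of
\emph{class $\pm$} if $\phi_k(q(\alpha))=\pm1$, and $\Or'(E)$ is the kernel of
the spinor norm $s_\alpha\mapsto\phi_k(q(\alpha))$.

\begin{theorem}[Zalesskii--Serezhkin, Pollatsek, Kantor]\label{list}
Let $H\subset{\rm GL}_n(\bar\FF)$ be a finite irreducible group, generated by
reflections of a nondegenerate quadratic form if $p\neq2$, and by transvections
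of a symplectic form if $p=2$. Then $H$ is conjugate to one of the following.
\begin{enumerate}
\item[(i)] A faithful reduction modulo $p$ of an irreducible finite Coxeter
group. For $n=2$ this is $I_2(m)$ with $p\nmid m$. For $p=2$ and $n>2$ it is
$A_n$.
\item[(ii)] The symmetric group $\cS_{n+2}$, with $p\mid n+2$ and $n\ge3$,
acting on vectors of sum zero modulo constants.
\item[(iii)] $\Or(V_0)$ or, for $p\ne2$, $\Or'(V_0)$, where $V_0$ has dimension
$n\ge3$ over a finite field $k$.
\item[(iv)] $\Sp_n(k)$, with $p=2$.
\end{enumerate}
For $p=2$ the transvections of $H$ are all conjugate.
\end{theorem}

This is the part of the classifications \cite{ZS} (for $p\neq2$) and
\cite{P,Kan} (for $p=2$) which concerns groups preserving a bilinear form. See
also \cite[Theorem 3.1]{MS}, \cite[Theorem 3.7]{EG} and \cite[Theorem 1.4]{Eb}.
The reductions of the Shephard--Todd groups $G_{24}$ at $7$ and $G_{27}$,
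$G_{33}$, $G_{34}$ at $3$ are groups $\Or'(V_0)$.

Each of these models is defined over the field generated by its traces. In (iii)
and (iv) that field is $k$, as one sees from products of two generators. So if
$H$ is a component of $G$, the model is defined over $\FF$ and is isomorphic to
$H$ over $\FF$. The invariant bilinear forms then agree up to a scalar.

Every reflection or transvection of $G_j$ is the image of a reflection of $G$.
For $p=2$ this is because there is only one class. For $p\neq2$ it is enough to
lift it to an involution, which is possible since the kernel has odd order. By
Lemma \ref{fibres}, the classes in the groups $G_j$ therefore correspond
bijectively to the classes of reflections of $G$ with roots outside $Z$.

The groups with more than one class are $I_2(2m)$, $B_n$, $F_4$ and $\Or(V_0)$,
all with $p\neq2$, and they have two. Indeed, in $\Or(V_0)$ the reflections of
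class $+$ are conjugate by Witt's theorem. Each of them commutes with a
reflection of class $-$, so they remain conjugate in $\Or'(V_0)$.

\subsection{}
The condition in part (1) of the Main Theorem makes sense for any finite linear
group. It determines the $d_i$, if they exist, by M\"obius inversion.

\begin{prop}\label{degrees}
The groups of Theorem {\rm\ref{list}} have tame degrees. In case {\rm(i)} they
are the prime-to-$p$ parts of the degrees. In case {\rm(ii)} they are the
prime-to-$p$ parts of $2,\dots,n+2$, with $p$ omitted. In the other cases put
$m=\lfloor n/2\rfloor$ and $e=e(V_0)$. The tame degrees are then the numbers
$r^j\pm1$ for $0<j<m$, together with
$$
\begin{array}{ll}
2,\quad r^m-e,\quad\text{and $r^m+e$ if $n$ is odd},&\text{for }\Or(V_0),\ p\ne2;\\
2,\quad (r^m-e)/2,\quad\text{and $r^m+e$ if $n$ is odd},&\text{for }\Or'(V_0);\\
1,\quad r^m-e,&\text{for }\Or(V_0),\ p=2;\\
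r^m-1,\quad r^m+1,&\text{for }\Sp_n(k).
\end{array}
$$
The group $G$ has as tame degrees those of its components, completed by $1$'s.
\end{prop}

\begin{proof}
Replacing $w$ by its prime-to-$p$ part shows that $\max\dim\ker(w-\zeta)$ is the
largest multiplicity of $\zeta$ in a characteristic polynomial. This gives the
last assertion. It also reduces (i) and (ii) to Springer's formula in
characteristic zero \cite[Theorem 3.4]{Sp}; for (ii), use the permutation
representation.

Consider (iii) and (iv). The case $\zeta=1$ is trivial. Let $\zeta=-1\ne1$. The
maximum is $n$, unless the group is $\Or'(V_0)$ and does not contain $-1$, in
which case it is $n-1$. Now $-1\in\Or'(V_0)$ if and only if $\discr V_0$ is a
square, that is, $r^m\equiv e\bmod4$. This agrees with the list.

Let $\zeta$ have order $d>2$, and let $h>0$ be minimal with
$r^h\equiv\tau\bmod d$ for a sign $\tau$. For a sign $\tau'$, the integer $d$
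divides $r^j-\tau'$ exactly when $j=ah$ and $\tau'=\tau^a$ for some $a$. Suppose
that a semisimple isometry has the eigenvalue $\zeta$ with multiplicity $a$. The
eigenspaces of the $\zeta^{\pm r^i}$ then span a nondegenerate subspace
$E\subset V_0$. It is an orthogonal sum of $a$ spaces of dimension $2h$ and type
$\tau$. On each of them the isometry is an element of order $d$ in a cyclic
maximal torus of order $r^h-\tau$. Conversely, every space of dimension $2ha$
and type $\tau^a$ carries such an isometry. So $a$ occurs in $\Or(V_0)$ if and
only if $ah<m$, or $ah=m$ and either $n$ is odd or $e=\tau^a$. It occurs in
$\Sp_n(k)$ if and only if $ah\le m$. This is the assertion for these groups.

The spinor norm is nontrivial on the above tori, by Lang's theorem applied in
the spin group. Our isometry of $E$ thus has spinor norm
$(-1)^{a(r^h-\tau)/d}$. This sign can be changed by a reflection of class $-$ in
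$E^\perp$, except when $ah=m$ and $e=\tau^a$. In that case
$(r^m-e)/(r^h-\tau)\equiv a\bmod2$, so the sign is $+1$ if and only if $d$
divides $(r^m-e)/2$.
\end{proof}

\subsection{}\label{prod}
Put $[d;\lambda]=g(\lambda^d)/g(\lambda)$. Then
\begin{equation}\label{rules}
[d;\lambda]\,[d';\lambda^d]=[dd';\lambda],\qquad
[pd;\lambda]=[d;\lambda^p]=[d;\lambda].
\end{equation}
Let $H$ be as in Theorem \ref{list}, with tame degrees $d_i$. If $H$ has one
class, carrying the character $\lambda$, we set $\Pi_H=\prod_i[d_i;\lambda]$. If
it has two, carrying $\lambda$ and $\mu$, we set
\begin{align*}
\Pi_{I_2(2m)}&=[2;\lambda]\,[2;\mu]\,[m;\lambda\mu],\\
\Pi_{B_n}&=\textstyle\prod_{i=1}^n[i;\lambda]\,[2;\lambda^{i-1}\mu],\\
\Pi_{F_4}&=[2;\lambda]\,[3;\lambda]\,[2;\mu]\,[3;\mu]\,[2;\lambda^2\mu]\,
[2;\lambda\mu^2]\,[4;\lambda\mu]\,[2;\lambda^3\mu^3],\\
\Pi_{\Or(V_0)}&=\prod_{\dim E=2j}\Bigl[\frac{r^j-e(E)}2;\lambda\mu\Bigr]
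\prod_{\dim E=2j+1}[2;\lambda_E].
\end{align*}
For $B_n$, the character $\mu$ belongs to the sign changes. For $\Or(V_0)$, the
characters $\lambda,\mu$ belong to the classes $+,-$, the space $E$ runs over
the isometry classes of nonzero nondegenerate subspaces of $V_0$, and
$$\lambda_E=\lambda^{(r^j+e(E))/2}\mu^{(r^j-e(E))/2}.$$
There are two classes $E$ in each dimension $1,\dots,n-1$. Counting $V_0$, there
are $n-1$ of even dimension and $n$ of odd dimension.

\begin{lem}\label{special}
In these four cases $\Pi_H(\lambda,\lambda)=\prod_i[d_i;\lambda]$. Moreover
$\Pi_{\Or(V_0)}(\lambda,1)=\Pi_{\Or'(V_0)}(\lambda)$.
\end{lem}

\begin{proof}
The first three cases are immediate from \eqref{rules}. For $\Or(V_0)$ and
$\mu=\lambda$, each odd $E$ gives $[2;\lambda]$, and $n-1$ of these factors
combine with the even $E$ to give $[r^j-e(E);\lambda]$. For $\mu=1$, the space
of dimension $2j$ and type $e$ combines with that of dimension $2j+1$ and type
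$-e$ to give $[r^j-e;\lambda]$. There remain the two lines, which give
$[2;\lambda]$, and the space of dimension $2m$ and type $e(V_0)$.
\end{proof}

\section{The cohomology has rank one}

\subsection{The data}
In this section $G$ is any subgroup of $\Or(V)$, and $f$ is a nonconstant
$G$-invariant product of polynomials $\delta_s$, where the $s$ are reflections
in $G$ and repetitions are allowed. We regard $V$ as a variety and put
$U=\{f\ne0\}$. Fix a prime $\ell\neq p$ and an isomorphism $\barql\simeq\CC$.
Cohomology is taken over the algebraic closure, $\cL_\xi$ and $\cL_\psi$ are the
Kummer and Artin--Schreier sheaves, and a superscript $\eps$ denotes the
$\eps$-isotypic part.

Let $\cG_\xi$ be the extension by zero of $f^*\cL_\xi\otimes q^*\cL_\psi$ from
$U$ to $V$. By the trace formula,
$$
\Sigma(f,\xi):=\frac1{|G|}\sum_{w\in G}\eps(w)\sum_{x\in V_w}\xi(f(x))\psi(q(x))
=\sum_i(-1)^i{\rm Tr}\bigl(F,H^i_c(V,\cG_\xi)^\eps\bigr).
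$$
This covers the sums $\Sigma_G(\eta)$. Indeed the character group of
$\FF^\times$ is cyclic, so we can write $\eta_c=\xi^{\nu_c}$ with $\nu_c\ge1$
and take $f=\prod D_c^{\nu_c}$.

\begin{lem}\label{gauss}
The space $H^*_c(V,q^*\cL_\psi)$ is a line in degree $n$, on which $\Or(V)$ acts
by $\eps$. In particular $\sum_{x\in V_w}\psi(q(x))=\eps(w)\gamma(q)$.
\end{lem}

\begin{proof}
For $p\neq2$ this is \cite[2.2.2, 2.2.3]{DL}. Let $p=2$. Over $\bar\FF$ the
orthogonal group is generated by reflections, which are all conjugate. By the
K\"unneth formula it suffices to treat $q=xy$ and the reflection exchanging $x$
and $y$. The cohomology is a line in degree $2$. The sum is $|\FF|$ for $q$, and
$-|\FF|$ for its twist, which is a norm form.
\end{proof}

Let $\pi:V\to V/G$ be the quotient map and $\cF_\xi=(\pi_*\cG_\xi)^\eps$. Every
zero of $f$ is fixed by a reflection of $G$, so
\begin{equation}\label{trivial}
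\cF_1=(\pi_*q^*\cL_\psi)^\eps .
\end{equation}

\subsection{Behaviour at infinity}
We use the following case of \cite[Theorem 1.3]{Ka}. Let $X$ be of finite type
over a henselian trait of residue characteristic $p$, and let $j$ be an open
immersion into its generic fibre. Let $\cA$ and $\cA'$ be lisse sheaves on the
source of $j$, with coefficients in a finite field of characteristic $\ell$,
which differ by tensoring with a rank one sheaf of order prime to $p$. Then, for
every geometric point $y$ of the special fibre and every $\sigma$ in the wild
inertia group $P$,
$$\sum_i(-1)^i\dim(R^i\Psi j_!\cA)_y^\sigma=\sum_i(-1)^i\dim(R^i\Psi j_!\cA')_y^\sigma .$$
By Artin's induction theorem the same equality holds for the invariants under
$P$. These are the stalks of the tame nearby cycles $\Psi^t=(R\Psi)^P$.

\begin{prop}\label{clean}
For every $\xi$, the map $H^*_c(V,\cG_\xi)^\eps\to H^*(V,\cG_\xi)^\eps$ is an
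isomorphism.
\end{prop}

\begin{proof}
Let $\bar V$ be the projective closure of $V$. Its hyperplane at infinity is
covered by the open sets $\{h\neq0\}$, where $h$ is a homogeneous invariant of
positive degree. On such a set, $t=1/h$ is a regular invariant function which
vanishes exactly at infinity. We claim that $\Psi^t(\cF_\xi)=0$, for the
function $t$ on the quotient. Granting this, and taking the cohomology of tame
inertia, we see that the derived direct image of $\cF_\xi$ on $\bar V/G$
vanishes at infinity. The proposition follows.

First let $\xi=1$. Local monodromy is quasi-unipotent, so by \eqref{trivial} it
suffices to show that the derived direct image of
$q^*\cL_\psi\otimes t^*\cL_\rho$ vanishes at infinity, for every Kummer sheaf
$\cL_\rho$. In a standard chart put $v=1/x_1$ and $u=q(x/x_1)$. Locally for the
\'etale topology, the sheaf is $\cL_\psi(u/v^2)\otimes\cL_{\rho'}(v)$ with
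$\rho'=\rho^{\deg h}$.

At a point where $u=0$, the functions $u,v$ are part of a coordinate system,
because the quadric is smooth. The sheaf on $\AA^1\times\GG_m$ is equivariant
for an action of $\GG_m$ which contracts the $(u,v)$-plane to the origin. So the
stalk in question is
$H^*(\AA^1\times\GG_m,\cL_\psi(u/v^2)\otimes\cL_{\rho'}(v))$. It vanishes, by
the substitution $u\mapsto uv^2$ and the K\"unneth formula.

At a point where $u\neq0$, we adjoin $\sqrt u$. For $p\neq2$ this is \'etale.
For $p=2$ it is a universal homeomorphism, and its source is smooth because $b$
is alternating and nondegenerate, so that $du\neq0$. The sheaf is now pulled
back from a curve by the smooth function $v/\sqrt u$, and on that curve it is
totally wild at $0$. So the stalk vanishes again.

Now let $\xi$ be arbitrary. On $U/G$ we have $\cF_\xi=\cF_1\otimes f^*\cL_\xi$,
and both sheaves are zero elsewhere. Stratify $U/G$ so that $\cF_1$ is lisse on
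each stratum, reduce modulo $\ell$, and apply Kato's theorem on the closure of
each stratum. We find that every stalk of $\Psi^t(\cF_\xi)$ has the same Euler
characteristic as the corresponding stalk of $\Psi^t(\cF_1)$, namely zero.

On the other hand $\cF_\xi[n]$ is perverse, since $U\to V$ is affine and $\pi$
is finite. Hence $\Psi^t(\cF_\xi)[n-1]$ is perverse \cite[4.5]{I}. A nonzero
perverse sheaf is a shifted nonzero local system on some open part of its
support, where its stalks have nonzero Euler characteristic. This proves the
claim.
\end{proof}

\subsection{}
Put $\cK=(Rf_!\,q^*\cL_\psi)^\eps[n]$, a complex on $\GG_m$.

\begin{theorem}\label{rankone}
For every $\xi$, the space $H^*_c(V,\cG_\xi)^\eps$ is a line in degree $n$. The
complex $\cK$ is perverse and totally wild at $\infty$.
\end{theorem}

\begin{proof}
The cohomology with compact supports vanishes below degree $n$, since $U$ is
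smooth and affine. The ordinary cohomology vanishes above degree $n$, since $V$
is affine. By Proposition \ref{clean} only degree $n$ remains. Its dimension is
$\chi_c(\GG_m,\cK\otimes\cL_\xi)$, which does not depend on $\xi$, by the
Grothendieck--Ogg--Shafarevich formula. For $\xi=1$ it is $1$, by
\eqref{trivial} and Lemma \ref{gauss}.

As $f$ is affine, ${}^pH^i\cK=0$ for $i<0$. A perverse sheaf on $\GG_m$ has
compactly supported cohomology only in degrees $0$ and $1$. So for $i>0$ we get
$H^*_c(\GG_m,{}^pH^i\cK\otimes\cL_\xi)=0$, for all $\xi$ over all finite
extensions. The geometric constituents of ${}^pH^i\cK$ then have Euler
characteristic zero, so they are shifted Kummer sheaves. A simple quotient
$\cL_{\xi^{-1}}[1]$ would give a nonzero $H^1_c$. Hence $\cK$ is perverse.

Let $\cA$ be the extension by zero of $\cK\otimes\cL_\xi$ to $\AA^1$, and let
$I_\infty$ be the inertia group at infinity. There is an exact sequence
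$$H^{-1}(\AA^1,\cA)\to(\cH^{-1}\cA)_{\bar\eta}^{I_\infty}\to H^0_c(\AA^1,\cA)\to H^0(\AA^1,\cA).$$
The first term vanishes, because $\cH^{-1}\cA$ has no punctual sections and has
zero stalk at $0$. The last map is injective, because the isomorphism of
Proposition \ref{clean} factors through it. So no Kummer twist of $\cK$ has
invariants under $I_\infty$. By quasi-unipotence, the tame part of $\cK$ at
$\infty$ is zero.
\end{proof}

We write $\Phi(\xi)=(-1)^n\Sigma(f,\xi)$ for the eigenvalue of Frobenius on this
line.

\begin{cor}\label{enlarge}
The sum $\Sigma(f,\xi)$ does not change when $G$ is replaced by a larger
subgroup of $\Or(V)$ preserving $f$. The ratio $\Sigma(f,\xi)/\gamma(q)$ does
not change when $q$, and with it each $\delta_s$, is multiplied by a scalar
$a\ne0$.
\end{cor}

\begin{proof}
The line attached to the larger group is contained in the line attached to $G$,
so the two are equal. In particular $-1$ acts on the line by $\eps(-1)$. The
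substitution $x\mapsto\sqrt a\,x$ shows that rescaling has no effect if $a$ is a
square, and otherwise twists Frobenius by $-1$. This multiplies both
$\Sigma(f,\xi)$ and $\gamma(q)$ by $\eps(-1)$.
\end{proof}

\subsection{Reduction to generic characters}
We say that a statement holds for \emph{generic} $\xi$ if there is an integer
$N_0>0$ such that it holds for every finite extension $\FF'$ of $\FF$ and every
character $\xi$ of $\FF'^\times$ with $\xi^{N_0}\neq1$. We write
$A(\xi)\doteq B(\xi)$ if there is a constant $C\neq0$ such that
$A(\xi)=C^{[\FF':\FF]}B(\xi)$ for generic $\xi$.

\begin{prop}\label{generic}
Suppose that $\Phi(\xi)\doteq\prod_j[e_j;\xi^{b_j}]$, with positive integers
$e_j,b_j$. Then $\Sigma(f,\xi)=\gamma(q)\prod_j[e_j;\xi^{b_j}]$ for every
character $\xi$ of $\FF^\times$.
\end{prop}

\begin{proof}
For every character $\lambda$ of $\FF'^\times$, trivial or not,
$$\sum_{t\in\FF'^\times}\lambda(t)\,\frac1{|\FF'|}\sum_{x\in\FF'}\psi(x-x^e/t)=[e;\lambda].$$
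Take direct images under the maps $t\mapsto t^{b_j}$, convolve, and twist by
$C$. We obtain a complex $\cK'$ on $\GG_m$ over $\FF$ whose trace function has
Mellin transform $C^{[\FF':\FF]}\prod_j[e_j;\xi^{b_j}]$ for all $\xi$.

If $\FF'$ contains enough roots of unity, the Hasse--Davenport formula turns
this product into $C_1^{[\FF':\FF]}\xi(a)\prod_\rho g(\xi\rho)$, for fixed $C_1$
and $a$ and a fixed finite family of characters $\rho$. No denominator remains,
because $b_j$ divides $e_jb_j$. By Chebotarev's theorem, the class of $\cK'$ is
geometrically that of a translated Kloosterman sheaf, or of a punctual sheaf if
the family is empty. So its tame part at $\infty$ is zero \cite[4.1.1]{Kz}.

We may take $N_0$ prime to $p$. By hypothesis, the trace function of
$[\cK]-[\cK']$ over any $\FF'$ is invariant under multiplication by $N_0$-th
powers. Let $y\in\FF^\times$. By Chebotarev's theorem again, the pull-back of
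$[\cK]-[\cK']$ under $t\mapsto yt^{N_0}$ is the geometrically constant class
with fibre $[\cK_y]-[\cK'_y]$. Its tame part at $\infty$ is zero, by Theorem
\ref{rankone}, so $[\cK_y]=[\cK'_y]$. The two trace functions thus agree, and
$\Phi(\xi)=C\prod_j[e_j;\xi^{b_j}]$ for all characters of $\FF^\times$. Taking
$\xi=1$ gives $(-1)^nC=\gamma(q)$.
\end{proof}

We shall also use the standard description of Gauss and Jacobi sums
\cite[Sommes trig., \S4]{SGA}. The space $H^*_c(\GG_m,\cL_\chi\otimes\cL_\psi)$
is a line in degree $1$, with eigenvalue $g(\chi)$. Let
$Y_J=\{y\in\GG_m^J\mid\sum y_j=1\}$. If $\chi_1,\dots,\chi_J$ and their product
are nontrivial, then $H^*_c(Y_J,\bigotimes\cL_{\chi_j}(y_j))$ is a line in
degree $J-1$, with eigenvalue $\prod g(\chi_j)/g(\prod\chi_j)$.

\section{Reductions of finite Coxeter groups}

\subsection{}
Let $T$ be the ring of integers of a finite extension $K$ of $\QQ_p$, with
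residue field $\FF$. Let $L$ be a free $T$-module of rank $n$, with a quadratic
form $q$ whose polar form is perfect. Let $W\subset\Or(L)$ be a finite group
generated by reflections, and assume that each reflection of $W$ has a root
$\alpha\in L$ with $q(\alpha)\in T^\times$. Put $f=\prod D_c^{\nu_c}$, where $c$
runs over the classes of reflections of $W$ and $\nu_c\geq1$. Let $2M$ be the
degree of $f$.

Fix an isomorphism $\bar K\simeq\CC$. In suitable coordinates $q=\sum x_i^2$ and
$W\subset\Or_n(\RR)$. We assume that the Coxeter diagram of $W$ is connected,
but allow $W$ to have fixed vectors. The formulas of Macdonald and Opdam
\cite{M,O1,O2} state that
\begin{equation}\label{mm2}
\pi^{-n/2}\int_{\RR^n}f^ze^{-q}dx=\prod_{j=1}^J\frac{\Gamma(1+a_jz)}{\Gamma(1+b_jz)},
\end{equation}
with the following pairs $(a_j,b_j)$. If $W$ has one class, they are the
$(\nu d_i,\nu)$, where the $d_i$ are the ordinary degrees. If $W$ has two
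classes, substitute $\lambda=\xi^{\nu_1}$ and $\mu=\xi^{\nu_2}$ in the product
$\Pi_W$ of \S\ref{prod}, and write its factors as $g(\xi^{a_j})/g(\xi^{b_j})$.
(For $I_2(2m)$, formula \eqref{mm2} is Euler's beta integral.) In all cases
$b_j\mid a_j$ and $A:=\sum a_j=M+\sum b_j$.

\begin{prop}\label{cox}
On $V=L\otimes_T\FF$ we have, for every $\xi$,
$$\Sigma(f,\xi)=\gamma(q)\prod_j g(\xi^{a_j})/g(\xi^{b_j}).$$
\end{prop}

The proof occupies the rest of the section. If $n$ is odd, then $p\neq2$, and we
add to $L$ a line with trivial action. So we may assume that $n$ is even. By
Corollary \ref{enlarge} we may take $\eps$-parts with respect to $\{\pm1\}W$.
Note that $\eps(-1)=1$.

\subsection{Good reduction}
Let $B$ be the $T$-scheme defined in $L$ by $q=1$ and $f$ invertible. Consider
the smooth affine $T$-schemes, with invertible functions,
$$X_1=B\times Y_{J+1},\quad h_1=f\,y_0^M\prod_{j=1}^Jy_j^{b_j};\qquad
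X_2=Y_J,\quad h_2=\prod_{j=1}^Jy_j^{a_j}.$$
Let $n_i$ be the relative dimension of $X_i$. For all cohomology groups, direct
images and differential forms attached to $X_1$, we tacitly take the
$\eps$-part.

\begin{lem}\label{goodred}
For generic $\xi$, the compactly supported cohomology of $h_i^*\cL_\xi$ on
either geometric fibre of $X_i$ is a line in degree $n_i$, and the
specialization map between these lines is an isomorphism. The eigenvalues of
Frobenius for $i=1,2$ are
$$\Phi(\xi)\prod_j g(\xi^{b_j})\big/g(\xi^A)\qquad\text{and}\qquad
\prod_j g(\xi^{a_j})\big/g(\xi^A).$$
\end{lem}

\begin{proof}
If $\xi^{2M}\neq1$, the sheaf $f^*\cL_\xi$ is nontrivial on the punctured lines
through the origin. Hence $U\cap\{q=0\}$ contributes no cohomology. The map
$x\mapsto(x/\sqrt{q(x)},q(x))$ identifies the quotient of $U\cap\{q\neq0\}$ by
$\pm1$ with $(B_\FF/\pm1)\times\GG_m$, up to a universal homeomorphism if $p=2$.
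Therefore
$$H^{i+1}_c(V,\cG_\xi)^\eps\simeq H^i_c(B_\FF,f^*\cL_\xi)^\eps\otimes
H^1_c(\GG_m,\cL_{\xi^M}\otimes\cL_\psi).$$
With Theorem \ref{rankone}, this gives the assertions about the special fibres.
Over $\bar K$ all the data come from a number field. Reducing modulo a large
prime and using generic base change, we get the same dimensions over $\bar K$,
for every Kummer sheaf of sufficiently large order.

It remains to see that specialization is injective. Let $\varpi:X\to{\rm Spec}\,T$
be smooth and affine of relative dimension $m$, and let $\cL$ be lisse on $X$.
By the dual form of Gabber's affine Lefschetz theorem \cite{PS}, the complex
$R\varpi_!\cL[m+1]$ lies in perverse degrees $\geq0$. So the local cohomology of
$R\varpi_!\cL$ at the closed point vanishes in degrees $\le m$. Since
$R^i\varpi_!\cL=0$ for $i<m$, the sheaf $R^m\varpi_!\cL$ has no section
supported at the closed point. This is the required injectivity. We apply it
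over the unramified extension of $T$ with residue field $\FF'$, where $\cL_\xi$
is defined.
\end{proof}

\subsection{Comparison of periods}
Call a simple perverse sheaf on $\GG_{m,\bar K}$ \emph{negligible} if its Euler
characteristic is zero, that is, if it is a shifted local system of rank one.
For any simple perverse sheaf $P$ and generic $\xi$, the space
$H^*_c(\GG_m,P\otimes\cL_\xi)$ lies in degree $0$ and has dimension $\chi_c(P)$.

By Lemma \ref{goodred}, the perverse cohomology of $Rh_{i!}\barql[n_i]$ over
$\bar K$ therefore has exactly one constituent $P_i$ which is not negligible.
It lies in degree $0$ and has multiplicity one. Being unique, it comes from a
constituent over $K$. For generic $\xi$ the line of Lemma \ref{goodred} is
$H^0_c(\GG_m,P_i\otimes\cL_\xi)$, compatibly with the Galois action.

\begin{lem}
The sheaves $P_1$ and $P_2$ are isomorphic over $\bar K$.
\end{lem}

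\begin{proof}
We work over $\CC$. Under the Riemann--Hilbert correspondence, the Verdier dual
of ${}^pH^0(Rh_{i!}\CC[n_i])$ corresponds to the Gauss--Manin module
$$N_i=\Omega^{n_i}(X_i)[z]\Big/\Bigl(d+z\frac{dh_i}{h_i}\Bigr)\Omega^{n_i-1}(X_i)[z].$$
Here the coordinate $t$ of $\GG_m$ acts by $\omega(z)\mapsto h_i\,\omega(z+1)$,
and $z=-\partial_tt$. The negligible simple modules are $\CC[z]$-torsion.

Let $C_2$ be the open real simplex in $Y_J$. Let $C_1$ be the product of
$B(\RR)$, oriented as part of the sphere, with the open real simplex in
$Y_{J+1}$. The set $C_i$ is bounded, and $h_i$ is positive on $C_i$ and zero on
its boundary. By Stokes' formula, $\omega\mapsto\int_{C_i}h_i^z\omega$ is a
homomorphism from $N_i$ to the module of functions holomorphic for
${\rm Re}\,z\gg0$, on which $t$ acts by $z\mapsto z+1$. This last module is
torsion free over $\CC[z]$.

The volume form of the sphere transforms by $\eps$. By \eqref{mm2}, polar
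coordinates and Dirichlet's integral, the images of $N_1$ and $N_2$ contain
respectively
$$\frac{\Gamma(1+Mz)}{\Gamma(n/2+Mz)}\cdot\frac{\prod\Gamma(1+a_jz)}{\Gamma(J+1+Az)}
\qquad\text{and}\qquad\frac{\prod\Gamma(1+a_jz)}{\Gamma(J+Az)}.$$
Since $n$ is even, the ratio of these functions is rational. So the two images
have a nonzero intersection. A simple submodule of the intersection is torsion
free, and is a constituent of both $N_1$ and $N_2$. It corresponds to the dual
of $P_1$ and to the dual of $P_2$.
\end{proof}

By Schur's lemma, $P_1$ and $P_2$ differ over $K$ by a character of
${\rm Gal}(\bar K/K)$. Evaluating this character on a lift of Frobenius, we
deduce from Lemma \ref{goodred} that
$\Phi(\xi)\doteq\prod g(\xi^{a_j})/g(\xi^{b_j})$. Proposition \ref{cox} now
follows from Proposition \ref{generic}.\qed

\section{Orthogonal and symplectic groups}

\subsection{}
In this section $k\subset\FF$ has $r$ elements, and $V=V_0\otimes_k\FF$ for a
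nondegenerate quadratic space $V_0$ over $k$. We write $\sigma$ for the
Frobenius of $V_0$ relative to $k$. We shall find coordinates on an open part of
the quotient in which the sum splits into Gauss and Jacobi sums. The next lemma
allows us to ignore the complement.

\begin{lem}\label{open}
Let $U'\subset U$ be a $G$-stable open subvariety. If $H^n_c(U',\cG_\xi)^\eps$
is a line of weight $n$, then Frobenius acts on it by $\Phi(\xi)$.
\end{lem}

\begin{proof}
The space $H^{n-1}_c(U\setminus U',\cG_\xi)$ has weights at most $n-1$
\cite[3.3.1]{De}. So our line injects into $H^n_c(U,\cG_\xi)^\eps$, which is a
line by Theorem \ref{rankone}.
\end{proof}

\subsection{Odd characteristic}
Let $p\neq2$ and $G=\Or(V_0)$. Extend the form $\langle\,,\rangle=b/2$ to the
exterior powers of $V$. Put $\Theta_0=1$ and
\begin{gather*}
Q_i=\langle x,\sigma^ix\rangle,\qquad
\omega_i=x\wedge\sigma x\wedge\dots\wedge\sigma^{i-1}x,\\
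\Theta_i=\langle\omega_i,\omega_i\rangle,\qquad
\beta_i=\langle\omega_i,\sigma\omega_i\rangle\big/\Theta_i^{(r+1)/2}.
\end{gather*}
The invariants $Q_i$ are classical \cite{CK}. The $\beta_i$ are analogues,
twisted by Frobenius, of the Verblunsky coefficients which Killip and Nenciu
\cite{KN} use to factor Selberg's integral.

The Gram matrix of the $\sigma^ix$ has entries $Q_{j-i}^{r^i}$ for $i\le j$.
Hence $\langle\omega_i,\sigma\omega_i\rangle$ equals $\pm\Theta_{i-1}^rQ_i$ plus
a polynomial in $Q_0,\dots,Q_{i-1}$. The Desnanot--Jacobi identity for this
matrix reads
\begin{equation}\label{dj}
\Theta_{i+1}\Theta_{i-1}^r=\Theta_i^{r+1}(1-\beta_i^2).
\end{equation}
The function $\beta_i$ depends only on the line spanned by $\omega_i$. In
particular $\beta_n=\phi_k(\discr V_0)$. Let $U'=\{\Theta_1\cdots\Theta_n\ne0\}$.
For $x\in U'$ the vectors $x,\dots,\sigma^{n-1}x$ form a basis. So $G$ acts
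freely on $U'$, and $U'$ meets no $k$-rational hyperplane.

\begin{lem}\label{coord}
The map $(q,\beta_1,\dots,\beta_{n-1})$ is an isomorphism from $U'/G$ to
$\GG_m\times(\AA^1\setminus\{\pm1\})^{n-1}$.
\end{lem}

\begin{proof}
Up to a nonzero factor, $dQ_i=\langle dx,\sigma^ix\rangle$. So
$(Q_0,\dots,Q_{n-1})$ is \'etale on $U'$, and our map differs from it by an
invertible triangular substitution. It remains to prove bijectivity on geometric
points. A point of the target, together with the value of $\beta_n$, determines
$Q_0,\dots,Q_n$ recursively. By \eqref{dj}, these satisfy
$\Theta_1\cdots\Theta_n\neq0$ and $\Theta_{n+1}=0$.

If $x$ and $x'$ have these invariants, the isometry $\sigma^ix\mapsto\sigma^ix'$
($0\le i<n$) also sends $\sigma^nx$ to $\sigma^nx'$. It commutes with $\sigma$,
so it lies in $G$.

Conversely, the Gram matrix built from $Q_0,\dots,Q_n$ has rank $n$. It is thus
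realized by vectors $x_0,\dots,x_n$ in a nondegenerate space of dimension $n$.
The semilinear map $x_i\mapsto x_{i+1}$ is bijective and raises scalar products
to the power $r$. Its fixed vectors form a quadratic space over $k$ whose
discriminant has quadratic character $\beta_n$. This space is isometric to
$V_0$, and $x_0$ gives the required point.
\end{proof}

Let $D_\pm$ be the product of the $\delta_s$ over the reflections of class
$\pm$. For a nondegenerate subspace $E\subset V_0$, let $N_\pm(E)$ be the number
of reflections of class $\pm$ in $\Or(E)$. Recall that, for $a\in k^\times$,
\begin{equation}\label{count}
\#\{v\in E\mid q(v)=a\}=
\begin{cases}r^{j-1}(r^j-e(E))&\text{if }\dim E=2j,\\
r^j(r^j+e(E)\phi_k(a))&\text{if }\dim E=2j+1.\end{cases}
\end{equation}
This number is $2N_\pm(E)$ when $\phi_k(a)=\pm1$. For $0\neq E\neq V_0$ put
$$u_E=\tfrac12\bigl(1-\phi_k(\discr E^\perp)\,\beta_{n-\dim E}\bigr).$$
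If $E,E'$ represent the two isometry classes in a given dimension, then
$u_E+u_{E'}=1$.

\begin{lem}\label{mono}
With $E$ running over the isometry classes of dimensions $1,\dots,n-1$,
$$D_\pm=c_\pm(V_0)\,q^{N_\pm(V_0)}\prod_Eu_E^{N_\pm(E)},\qquad
c_\pm(V_0)=\begin{cases}2^n&\text{if $n$ is even},\\2^{n\pm e(V_0)}&\text{if $n$ is odd}.\end{cases}$$
\end{lem}

\begin{proof}
The function $D_\pm$ is a unit on $U'/G$. By Lemma \ref{coord} it is a constant
$c_\pm(V_0)$ times a monomial in $q$ and the $u_E$, and homogeneity gives the
exponent of $q$. We find the other exponents and the constant by induction on
$n$, the case $n=1$ being clear.

Take $v_0\in V_0$ with $q(v_0)\neq0$, and put $E=v_0^\perp$. Let $x=v_0+ty$,
with $y$ in the open set $U'$ attached to $E$, and let $t\to0$. The term of
lowest order in $\omega_{i+1}(x)$ is
$t^{1+r+\dots+r^{i-1}}\omega_i(y)\wedge v_0$. So $\beta_1(x)$ tends to
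$\phi_k(q(v_0))$, and $\beta_{i+1}(x)$ tends to $\phi_k(q(v_0))\beta_i(y)$.
Using \eqref{dj}, we get
$$u_E(x)\sim\frac{t^2q(y)}{4q(v_0)},\qquad u_{E'}(x)\to1,\qquad
u_{E_1}(x)\to u_{E_1}(y)\quad(\dim E_1<n-1).$$
On the other hand, each line not contained in $E$ is spanned by a unique vector
$v_0+v$ with $v\in E$. Writing $D_\pm^E$ for the polynomial attached to $E$, we
thus have
$$D_\pm(x)\sim t^{2N_\pm(E)}D^E_\pm(y)
\prod_{v\in E,\ \phi_k(q(v_0+v))=\pm1}\frac{4q(v_0)^2}{q(v_0+v)} .$$
The order in $t$ gives the exponent of $u_E$, and the other class of $v_0$ gives
that of $u_{E'}$. The dependence on $y$ gives the remaining exponents. Taking
$q(v_0)=1$, we also obtain
\begin{equation}\label{ratio}
\frac{c_\pm(V_0)}{c_\pm(E)}=2^{2N_\pm(V_0)}\prod_{\phi_k(a)=\pm1,\ a\neq1}a^{-\#\{v\in E\,\mid\,q(v)=a-1\}} .
\end{equation}
The exponents here matter only modulo $r-1$, and are given by \eqref{count}.

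Suppose $n$ is odd, so that $e(E)=e(V_0)=e$. Each $a$ has the even exponent
$e-1$, and the product of all squares, or of all nonsquares, in $k^\times$ is
$1$ or $-1$. So \eqref{ratio} equals $2^{1\pm e}$, as required.

Suppose $n$ is even. Then $e(V_0)=\phi_k(-1)e(E)$, and \eqref{ratio} depends
only on $e(E)$, not on $n$. The same holds for the ratio of the asserted
constants. So it suffices to show that $c_\pm=4$ when $n=2$. Put $h=N_\pm(V_0)$.
In suitable coordinates over $\bar k$ we have $q=x_1x_2$, and the reflections of
class $\pm$ are the maps $(x_1,x_2)\mapsto(ax_2,x_1/a)$ with $a^h=\pm1$. With
$y=x_1/x_2$ we find $\delta_s=q\cdot(1-y/a)(1-a/y)$, so
$D_\pm=q^h(2\mp(y^h+y^{-h}))$. Thus $D_++D_-=4q^h$. Since $D_+/q^h$ and
$D_-/q^h$ are $c_+u$ and $c_-(1-u)$ for a nonconstant function $u$, this forces
$c_+=c_-=4$.
\end{proof}

\begin{prop}\label{odd}
For all characters $\lambda,\mu$ we have
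$\Sigma_{\Or(V_0)}(\lambda,\mu)=\gamma(q)\,\Pi_{\Or(V_0)}(\lambda,\mu)$.
\end{prop}

\begin{proof}
Let $f=D_+^{\nu_+}D_-^{\nu_-}$, $\lambda=\xi^{\nu_+}$ and $\mu=\xi^{\nu_-}$,
with $\xi$ generic. The product of the equations of the reflection hyperplanes
transforms by $\eps$. So on $U'/G$ the sheaf $(\pi_*\barql)^\eps$ is
$\cL_\phi(D_+D_-)$, up to a geometrically constant twist. Put
$\chi_E=(\phi\lambda)^{N_+(E)}(\phi\mu)^{N_-(E)}$. By Lemmas \ref{coord} and
\ref{mono} and the K\"unneth formula, Lemma \ref{open} applies and gives
$$\Phi(\xi)\doteq\lambda(c_+)\mu(c_-)\,g(\chi_{V_0})
\prod_{\{E,E'\}}\frac{g(\chi_E)g(\chi_{E'})}{g(\chi_E\chi_{E'})},$$
with one pair $\{E,E'\}$ for each dimension $1,\dots,n-1$.

We now use \eqref{count} and the relation $g(\chi^r)=g(\chi)$. Each of the $n-1$
denominators is $g(\lambda\mu)$. For the $n-1$ spaces of even dimension $2j$,
including possibly $V_0$, we have $g(\chi_E)=g((\lambda\mu)^{(r^j-e(E))/2})$.
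For the spaces of odd dimension, the Hasse--Davenport formula gives
$$g(\chi_E)=g(\phi\lambda_E)=g(\phi)\,\lambda_E(4)^{-1}[2;\lambda_E].$$
Finally $\lambda_E(4)=\lambda(2^{1+e(E)})\mu(2^{1-e(E)})$, and the product of
these numbers over the odd $E$ is $\lambda(c_+)\mu(c_-)$. Hence
$\Phi(\xi)\doteq\Pi_{\Or(V_0)}(\lambda,\mu)$, and we conclude by Proposition
\ref{generic}.
\end{proof}

\subsection{Characteristic two}
Let $p=2$ and $n=2m$. We normalize roots by $q(\alpha)=1$ and treat two cases
together.
\begin{enumerate}
\item[(O)] $G=\Or(V_0)$.
\item[(S)] $G$ is the stabilizer in $\Or(V_0)$ of a vector $z$ with $q(z)=1$,
and $m\ge2$. Its reflections generate a group whose only component is
$\Sp_{2m-2}(k)$, acting on $z^\perp/\langle z\rangle$.
\end{enumerate}
Let $D$ be the product of the $\delta_s$ over the $N$ reflections of $G$. We
allow $2$-power roots of regular functions, which does not affect \'etale
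cohomology. In this subsection angle brackets denote spans.

For a geometric point $x$, put $A_1=\langle x\rangle$ and
$B_1=\langle x,\sigma x\rangle$ in case (O), and $A_1=\langle z\rangle$ and
$B_1=\langle z,x\rangle$ in case (S). Then put
$$A_{j+1}=B_j+\sigma^{-1}B_j,\qquad B_{j+1}=A_{j+1}+\sigma A_{j+1}.$$
Each step adjoins one vector $\sigma^ix$. Let $U'$ be the open set on which, for
all $j\leq m$, the space $B_j$ is nondegenerate of dimension $2j$, and $q$ does
not vanish on the line $A_j\cap A_j^\perp$. Let $e_j$ be the vector on this line
with $q(e_j)=1$. Since $B_m$ is the whole space, $G$ acts freely on $U'$ and $D$
has no zero there.

Let $f_j$ and $f'_j$ be the multiples of $\sigma e_j$ and $\sigma^{-1}e_j$ with
$b(e_j,f_j)=b(e_j,f'_j)=1$. We make one exception: in case (S), put
$f_1=x/b(x,z)$ and $f'_1=\sigma^{-1}f_1$. With $B_0=0$ we have
$$B_j=B_{j-1}\perp\langle e_j,f_j\rangle,\qquad
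\sigma^{-1}B_j=\sigma^{-1}B_{j-1}\perp\langle e_j,f'_j\rangle .$$
So $(e_j,f_j)$ and $(e_j,f'_j)$ are two symplectic bases, and
$f'_j=f_j+\sum_ia_{ij}e_i$ with a symmetric matrix $(a_{ij})$. For $j<m$ the
vector $f'_j$ lies in $A_{j+1}$ but not in $B_j$. Hence this matrix is
tridiagonal and $a_{j,j+1}\ne0$.

Put $y_j=q(f_j)$ for $1\le j\le m$. Put $y_0=q(x)$ in case (O) and
$y_0=b(x,z)^2$ in case (S). Finally put
$$u_j=\sum_{i=1}^j\bigl(a_{ii}+y_i^{1/2}+y_i^{1/4}+\dots+y_i^{1/r}\bigr).$$
The relations $q(f'_j)=y_j^{1/r}$ read
$y_j+y_j^{1/r}=a_{jj}+a_{jj}^2+a_{j-1,j}^2+a_{j,j+1}^2$. They are equivalent to
\begin{equation}\label{as}
u_j^2+u_j=a_{j,j+1}^2\quad(j<m),\qquad u_m^2+u_m=0 .
\end{equation}
Let $Y$ be the variety of all $(y_0,\dots,y_m,u_1,\dots,u_{m-1})$ with
$u_j\neq0,1$ and $y_j\neq0$, except that $y_1$ is unrestricted in case (S).

\begin{lem}\label{coord2}
These functions identify $U'/G$ with $Y$, up to universal homeomorphism. The
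sheaf $(\pi_*\barql)^\eps$ becomes $\cL_\psi(y_1+\dots+y_m)$, up to a
geometrically constant twist.
\end{lem}

\begin{proof}
Take a geometric point of $Y$ and a value $u_m\in\{0,1\}$. These determine $q$
in the basis $(e_j,f_j)$, and the matrix $(a_{ij})$. They determine $\sigma$ by
$\sigma e_j=y_j^{-1/2}f_j$ and $\sigma f'_j=y_j^{1/2}e_j$, or by
$\sigma e_1=e_1$ and $\sigma f_1'=f_1$ in the exceptional case. They determine
$x$, which is $y_0^{1/2}e_1$ in case (O) and $y_0^{1/2}f_1$ in case (S). So the
map $U'/G\to Y$ is injective.

Conversely, by \eqref{as} these formulas always define a semilinear bijection
with $q(\sigma v)=q(v)^r$. They thus define a quadratic space over $k$, with a
marked vector $z=e_1$ in case (S), and a point of its open set $U'$. There are
two such spaces up to isometry. On each of them $u_m$ is constant, since $U'$ is
irreducible, and both values of $u_m$ occur. So each value corresponds to one
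space, and the map is surjective. A bijective morphism from an irreducible
variety to a normal one is a universal homeomorphism, by Zariski's main theorem.

If $x\in V_w$, then $(e_j,f_j)$ is a basis of $V_w$. Lemma \ref{gauss} then
gives $\eps(w)\gamma(q)=|\FF|^m\psi(y_1+\dots+y_m)$. This holds over all finite
extensions, which proves the second assertion.
\end{proof}

\begin{lem}\label{mono2}
We have
$$D=y_0^N\prod_{j=1}^{m}y_j^{-r^{2m-j-1}}\prod_{j=1}^{m-1}u_j^{l_j}(1+u_j)^{l'_j},
\qquad\{l_j,l'_j\}=\{r^{m-1}(r^{m-j}\pm1)\},$$
where the factor involving $y_1$ is omitted in case {\rm(S)}.
\end{lem}

\begin{proof}
Being a unit on $Y$, the function $D$ is a constant times a monomial of this
shape, with exponents in $\ZZ[1/2]$. Transport of structure by the squaring
automorphism squares $D$ and all the coordinates, so the constant is $1$.
Homogeneity gives the exponent of $y_0$.

We use induction on $m$. Write $V_0=P\perp E$, where $P$ is a nondegenerate
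plane, containing $z$ in case (S). If $m\geq2$, both types of $E$ occur. The
group $\Or(E)$ has $N_E=r^{m-2}(r^{m-1}-e(E))$ reflections. Let $x=x'+tx''$,
with $x'$ general in $P$ and $x''$ in the open set of case (O) for $E$, and let
$t\to0$. Then
\begin{equation}\label{lim2}
D(x)\sim t^{2N_E}D^E(x'')\,h(x'),\qquad h(x')=\prod_{\alpha\notin E}b(x',\alpha)^2,
\end{equation}
where $\alpha$ runs over the roots of $G$.

Taking the terms of lowest order in the exterior products, as in Lemma
\ref{mono}, we see that $A_{j+1}(x)$ tends to $P+\sigma^{-1}A_j(x'')$, and
likewise for $B_{j+1}(x)$. So the bases attached to $x$ tend to those attached
to $x'$ and $\sigma^{-1}x''$. Hence, for $j\ge1$,
$$y_{j+1}(x)\to y_j(x'')^{1/r},\qquad u_{j+1}(x)\to u_1(x')+u_j(x'')^{1/r}.$$
Here $u_1(x')\in\{0,1\}$ records the type of $P$. Put $u_E=u_1(x)+u_1(x')$; it
tends to $0$.

Modulo $B_1$ we have $\sigma^{-1}x\equiv t^{1/r}\sigma^{-1}x''+O(t)$. So the
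coefficient of $e_2$ in $\sigma^{-1}x$ is asymptotic to $(t^2q(x''))^{1/2r}$.
This coefficient is $(y_0/y_1)^{1/2r}a_{12}$ in case (O), and
$y_0^{1/2r}a_{12}$ in case (S). By \eqref{as},
$$u_E^r\sim t^2q(x'')\,y_1/y_0\ \text{ in case (O)},\qquad
u_E^r\sim t^2q(x'')/y_0\ \text{ in case (S)}.$$
Now compare with \eqref{lim2}. The order in $t$ shows that $u_E$ has exponent
$rN_E$, and the two types of $E$ give $l_1$ and $l'_1$. The dependence on $x''$
shows that the exponents with index $j+1$ are $r$ times those with index $j$ for
$E$.

It remains to find the exponent $-l$ of $y_1$ in case (O). The dependence on
$x'$ gives $h=y_0^{N-N_E}y_1^{N_E-l}$. This also holds for $m=1$, with $E=0$ and
$N_E=0$. Let $\alpha'\in P$ be a root. Along the line spanned by $\alpha'$, the
function $y_1=q(x')^{r+1}/b(x',\sigma x')^2$ has a double pole. The space
$k\alpha'+E$ contains exactly $|E|$ roots, so $h$ vanishes along that line to
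order $2(|E|-N_E)$. Therefore $l=|E|=r^{2m-2}$.
\end{proof}

\begin{prop}\label{even}
For every $\xi$, the ratio $\Sigma(D,\xi)/\gamma(q)$ equals
$$\prod_{j=1}^{m-1}[r^j-1;\xi]\,[r^j+1;\xi]$$
in case {\rm(S)}, and this product times $[r^m-e(V_0);\xi]$ in case {\rm(O)}.
\end{prop}

\begin{proof}
Let $\xi$ be generic, and apply the K\"unneth formula on $Y$, recalling that
$g(\chi^2)=g(\chi)$. The variable $u_{m-j}$ contributes
$g(\xi^{r^j-1})g(\xi^{r^j+1})/g(\xi)$. Each $y_j$ with $j\geq2$ contributes
$g(\xi^{-1})=|\FF'|/g(\xi)$.

In case (O) we have $q=y_0$ and $N=r^{m-1}(r^m-e(V_0))$. So $y_1$ contributes
$|\FF'|/g(\xi)$, and $y_0$ contributes $g(\xi^{r^m-e(V_0)})$. In case (S) we
have $q=y_0y_1$. The sheaf $\cL_{\xi^N}(y_0)\otimes\cL_\psi((1+y_0)y_1)$ on
$\GG_m\times\AA^1$ has as cohomology a line in degree $2$, with eigenvalue
$|\FF'|$.

In both cases we obtain a line of weight $n$ in degree $n$. We conclude by Lemma
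\ref{open} and Proposition \ref{generic}.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Passage to the components}
We return to a group $G$ generated by reflections, with the notation of
\S\ref{comp}. The twisted spaces $R_w$ and $\bar R_w=R_w/Z$ are defined in the
same way as $V_w$. Note that $R^\perp\subset V_w$ for every $w\in G$.

\begin{prop}\label{reduce}
We have $\Sigma_G(\eta)=\gamma(q)\prod_j\Lambda_{G_j}(\eta^{m_j})$, where the
function $\Lambda_H$ depends only on the linear group $H$ over $\FF$, and is
evaluated at the characters attached to the classes of $H$.
\end{prop}

\begin{proof}
The $\delta_s$ are invariant under translation by $R^\perp$. So for fixed $w$ we
first sum $\psi(q)$ over a coset $x+R^\perp$ in $V_w$.

Let $p\neq2$. Then $q$ vanishes on $Z$. The sum over the coset is zero unless
$x$ is orthogonal to $Z$, that is, $x\in R_w+R^\perp$. Such cosets correspond to
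the points $\bar x\in\bar R_w$, and the sum is then $C\psi(q(\bar x))$, with
$C=\sum_{y\in R^\perp}\psi(q(y))$. Let $q_j$ be the form on $V_j$. We obtain
$\gamma(q)=C\prod\gamma(q_j)$ and, by Lemma \ref{fibres},
$\Sigma_G(\eta)=C\prod\Sigma_{G_j}(\eta^{m_j})$. So we may take
$\Lambda_{G_j}=\Sigma_{G_j}/\gamma(q_j)$. By Corollary \ref{enlarge} this does
not depend on the scaling of $q_j$.

Let $p=2$. Lemma \ref{gauss} gives, for $x\in V_w$,
$$\eps(w)\psi(q(x))=\gamma(q)^{-1}\sum_{v\in V_w}\psi(q(v)+b(x,v)).$$
We have $\gamma(q)^2=|V|$ and $\psi(a^2)=\psi(a)$. So the sum of this expression
over $x+R^\perp$ is
$$\gamma(q)\,|R|^{-1}\sum_{v\in R_w}\psi(Q(v)),\qquad\text{where } Q(v)=q(v)+b(x,v)^2 .$$
The cosets correspond bijectively to the quadratic forms $Q$ on $R_w$ with polar
form $b$. The last sum is zero unless $Q$ vanishes on $Z$, and then $Q$ descends
to $\bar R_w$. If $s$ has the root $\alpha_s$, with $q(\alpha_s)=1$, then
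$\delta_s(x)=1+Q(\bar\alpha_s)$. Hence
$$\frac{\Sigma_G(\eta)}{\gamma(q)}=\frac1{|\bar G|\,|\bar R|}\sum_{w\in\bar G}\sum_Q
\sum_{v\in\bar R_w}\psi(Q(v))\prod_c\eta_c\Bigl(\prod_{s\in c}\bigl(1+Q(\bar\alpha_s)\bigr)\Bigr),$$
where $Q$ runs over the quadratic forms on $\bar R_w$ with polar form $b$.

The roots in $Z$ contribute $1$. For the others, $\bar\alpha_s$ is determined by
the image $v\mapsto v+b(v,\bar\alpha_s)\bar\alpha_s$ of $s$ in $\bar G$. By
Lemma \ref{fibres}, the right-hand side is a product over $j$ of the required
form. The scaling of $b$ plays no role, since every scalar is a square.
\end{proof}

\subsection{End of the proof}
Part (1) is contained in Proposition \ref{degrees}.

For part (3), note that $\eta\mapsto\eta^p$ is a bijection which leaves each
$\Pi_H$ unchanged, and that the $m_j$ are powers of $p$. By Proposition
\ref{reduce} it is enough to prove that $\Lambda_H=\Pi_H$ for each $H$ in
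Theorem \ref{list}. For this it is enough to prove (3) for one group having $H$
as its only component.

In case (i) we apply Proposition \ref{cox}. We take for $T$ the ring of Witt
vectors of $\FF$, with $\sqrt5$ adjoined for $H_3$ and $H_4$. Its residue field
is $\FF$, by the remark on traces in \S\ref{class}. For $n\neq2$ we take the
root lattice over $T$. Its form is perfect because the reduction is irreducible.
For $I_2(m)$ we take the algebra $T[X]/(X^2-(\zeta+\zeta^{-1})X+1)$ with its
norm form, where $\zeta$ has order $m$; the group is generated by conjugation
and by multiplication by $X$. By \eqref{rules}, the degrees may be replaced by
their prime-to-$p$ parts.

In case (ii) we apply Proposition \ref{cox} to $\cS_{n+2}\subset\cS_{n+3}$,
acting on the root lattice $A_{n+2}$, whose discriminant $n+3$ is prime to $p$.

For $p=2$, cases (iii) and (iv) are Proposition \ref{even}. For $p\neq2$, the
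group $\Or(V_0)$ is treated in Proposition \ref{odd}. There remains $\Or'(V_0)$.
By Corollary \ref{enlarge}, we may compute $\Sigma(D_+,\lambda)$ with the group
$\Or(V_0)$. A point fixed by a reflection $s$ of class $-$ then contributes
nothing, because the terms for $w$ and $ws$ cancel. So the sum is
$\Sigma_{\Or(V_0)}(\lambda,1)$, and Lemma \ref{special} gives the result. This
proves (3).

The formula in (2) follows from (3), Lemma \ref{special} and Proposition
\ref{degrees}. It remains to deduce \eqref{dl} for $p\neq2$. We have
$\Delta=\kappa\prod_s\delta_s$. Since $\prod\ell_i$ transforms by $\eps$, we
have $\phi(\Delta(x))=\eps(w)$ for $x\in V_w$ with $\Delta(x)\neq0$. Each
$\FF$-point of $U/G$ arises from exactly $|G|$ pairs $(w,x)$ with $x\in V_w$,
whether or not the action is free. Therefore
$$S_G(\chi)=(\phi\chi)(\kappa)\,\Sigma_G(\phi\chi).$$
As $\gamma(q)=(-1)^n\phi(\discr q)g(\phi)^n$, this is \eqref{dl}.\qed

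\subsection{Remark}
Some groups belong both to Section 3 and to Section 4, and for them we have two
different computations. For $p=3$ these include $B_3=\Or_3(\FF_3)$ and
$F_4=\Or_4^+(\FF_3)$. For $p=2$ they include $\cS_5=\Or_4^-(\FF_2)$ and
$\cS_6=\Sp_4(\FF_2)$. For instance, both formulas for $F_4$ in characteristic
$3$ reduce by \eqref{rules} to
$$[2;\lambda]\,[2;\mu]\,[2;\lambda\mu]\,[4;\lambda\mu]\,[2;\lambda^2\mu]\,[2;\lambda\mu^2].$$

\subsection{Remark}
The list in Proposition \ref{degrees} shows that the product of the tame degrees
is the prime-to-$p$ part of $|G|$. We do not know how to prove the existence of
the tame degrees, or their appearance in the character sum, without the
classification.

\begin{thebibliography}{SGA}
\bibitem[A]{A} G. W. Anderson, \emph{The evaluation of Selberg sums}, C. R. Acad.
Sci. Paris S\'er. I Math. 311 (1990), 469--472.
\bibitem[CK]{CK} D. Carlisle and P. H. Kropholler, \emph{Rational invariants of
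certain orthogonal and unitary groups}, Bull. London Math. Soc. 24 (1992).
\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES
52 (1980).
\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Character sums associated to
finite Coxeter groups}, Trans. Amer. Math. Soc. 350 (1998); arXiv:math/9803033.
\bibitem[Eb]{Eb} S. Eberhard, \emph{Diameter of classical groups generated by
transvections}, arXiv:2308.07086.
\bibitem[Et]{Et} P. Etingof, \emph{A uniform proof of the Macdonald--Mehta--Opdam
identity for finite Coxeter groups}, Math. Res. Lett. 17 (2010).
\bibitem[EG]{EG} P. Etingof and C. Galindo, \emph{Reflection fusion categories},
arXiv:1803.05568.
\bibitem[Ev]{Ev} R. J. Evans, \emph{The evaluation of Selberg character sums},
Enseign. Math. 37 (1991).
\bibitem[GL]{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques
sur un tore}, Duke Math. J. 83 (1996).
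\bibitem[I]{I} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale},
Ast\'erisque 223 (1994).
\bibitem[Kan]{Kan} W. M. Kantor, \emph{Subgroups of classical groups generated by
long root elements}, Trans. Amer. Math. Soc. 248 (1979).
\bibitem[Ka]{Ka} H. Kato, \emph{Wild ramification, the nearby cycle complexes,
and the characteristic cycles of $\ell$-adic sheaves}, Algebr. Geom. 9 (2022);
arXiv:1911.04737.
\bibitem[Kz]{Kz} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy
groups}, Ann. of Math. Studies 116, Princeton, 1988.
\bibitem[KM]{KM} G. Kemper and G. Malle, \emph{The finite irreducible linear
groups with polynomial ring of invariants}, Transform. Groups 2 (1997).
\bibitem[KN]{KN} R. Killip and I. Nenciu, \emph{Matrix models for circular
ensembles}, Int. Math. Res. Not. (2004).
\bibitem[LS]{LS} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences
finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math.
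Helv. 66 (1991).
\bibitem[LyS]{LyS} J. Lyu and A. Smirnov, \emph{$A_1$-Coulomb branches over
finite fields and Selberg character sums}, arXiv:2609.01443.
\bibitem[M]{M} I. G. Macdonald, \emph{Some conjectures for root systems}, SIAM J.
Math. Anal. 13 (1982).
\bibitem[MS]{MS} B. Monson and E. Schulte, \emph{Reflection groups and polytopes
over finite fields, I}, Adv. in Appl. Math. 33 (2004).
\bibitem[O1]{O1} E. M. Opdam, \emph{Some applications of hypergeometric shift
operators}, Invent. Math. 98 (1989).
\bibitem[O2]{O2} E. M. Opdam, \emph{Dunkl operators, Bessel functions and the
discriminant of a finite Coxeter group}, Compositio Math. 85 (1993).
\bibitem[PS]{PS} V. Pilloni and B. Stroh, \emph{Th\'eor\`eme de Lefschetz
affine}, Travaux de Gabber, Expos\'e XV, Ast\'erisque 363--364 (2014), 293--300.
\bibitem[P]{P} H. Pollatsek, \emph{Irreducible groups generated by transvections
over finite fields of characteristic two}, J. Algebra 39 (1976).
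\bibitem[SGA]{SGA} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$),
Lecture Notes in Math. 569, Springer, 1977.
\bibitem[Sp]{Sp} T. A. Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. 25 (1974).
\bibitem[ZS]{ZS} A. E. Zalesskii and V. N. Serezhkin, \emph{Finite linear groups
generated by reflections}, Math. USSR-Izv. 17 (1981), 477--503.
\end{thebibliography}

\end{document}
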